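\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}

\title{Minors of graphs without small separations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that for every $d>2$, an $N$-vertex graph satisfying a $d$-dimensional isoperimetric inequality contains as a minor every graph of size $N/\operatorname{polylog}N$ whose $m$-edge subgraphs have balanced separations of order $O(m^{1-1/d})$. This gives a grid minor theorem in every dimension $d\ge 3$, with a grid of almost the same size as the host graph.
\end{abstract}

\section{Introduction and results}

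Robertson and Seymour showed that the separations of a graph control its treewidth~\cite{rs2}, and through the Grid Theorem~\cite{rs5}, its planar minors. The goal of this paper is to show that above the square-root threshold, separations control the other minors as well, with only a polylogarithmic loss in size. Roughly speaking, if at every scale $H$ is no harder to cut than $G$, then $H$ is a minor of $G$.

We call $(A,B)$ a \emph{separation} of a graph $G$, of \emph{order} $|A\cap B|$, if $A\cup B=V(G)$ and there are no edges between $A\setminus B$ and $B\setminus A$. It is \emph{balanced} if neither of these two sets has more than $\frac23|V(G)|$ vertices. We write $\partial_GS$, or $\partial S$, for the set of edges with exactly one end in $S$. The \emph{size} of a graph is its number of vertices plus its number of edges. Logarithms are binary. We say that an $N$-vertex graph is \emph{$d$-dimensional with constant $K\ge1$} if its maximum degree is at most $K$ and
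$$|\partial S|\ge |S|^{1-1/d}/K\qquad\text{whenever }|S|\le N/2 .$$
Examples range from $d$-dimensional grids to expanders.

Dvo\v{r}\'ak and Norin~\cite{dn} proved that a graph all of whose subgraphs have balanced separations of order at most $a$ has treewidth at most $15a$. Thus the absence of small separations amounts to large treewidth, which forces a $g\times g$ grid minor once it exceeds a polynomial in $g$; see~\cite{ct,haj} for the exponents nine and six. However, treewidth forces only planar minors, and the exponent is at least two. In a $d$-dimensional graph, this approach cannot guarantee a grid with more than $O(N^{1-1/d})$ vertices.

Kleinberg and Rubinfeld~\cite{kr} proved that a bounded-degree expander contains all graphs of size $N/\operatorname{polylog}N$ as minors. The bound was improved by Chuzhoy and Nimavat~\cite{cn} and by Krivelevich and Nenadov~\cite[Theorem 8.1]{kn}, who obtained $\Omega(\alpha^2N/\log N)$ for expansion $\alpha$. In dimension $d$ this is only $N^{1-2/d}/\log N$. Nearly optimal embeddings are known for particular hosts, such as grids and other products~\cite{kb,bl,mat,bkt}, where one can route along the coordinates. In general hosts, multicommodity flows~\cite{lr,racke} give embeddings with congestion, which are not minors.

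Our result needs no bound on the degrees. A \emph{$\beta$-profile} is a function $\varphi:[1,\infty)\to[1,\infty)$ such that $\varphi(1)=1$, $\varphi(x)/x^\beta$ is non-decreasing, and $\varphi(x)/x$ is non-increasing. A graph is \emph{$(\varphi,K)$-separable} if each of its subgraphs with $m\ge1$ edges has a balanced separation of order at most $K\varphi(m)$. An $N$-vertex graph $G$ is \emph{$(\varphi,K)$-tough} if every $X\subseteq V(G)$ satisfies
$$\sum_Q\varphi(|Q|)\le K|X|,$$
where $Q$ runs over the components of $G-X$ with at most $2N/3$ vertices. A $d$-dimensional graph with constant $K$ is $(x^{1-1/d},2K^2)$-tough, since each such $Q$ sends at least $|Q|^{1-1/d}/(2K)$ edges to $X$.

We can now state the main theorem.

\begin{theorem}\label{thm-main}
For every $\beta\in(1/2,1]$ there exists $C$ such that the following holds for all $\beta$-profiles $\varphi$, all $K\ge1$ and all $N\ge2$. Every $(\varphi,K)$-tough graph with $N$ vertices contains as a minor every $(\varphi,K)$-separable graph of size at most $N/(2K\log N)^C$.
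\end{theorem}

\begin{corollary}\label{cor-grid}
For every real $d>2$ there exists $C$ such that every $d$-dimensional graph with constant $K$ and $N\ge2$ vertices contains as minors
\begin{itemize}
\item[\textnormal{(a)}] the $d$-dimensional grid of side $n$, whenever $d$ is an integer and $n^d\le N/(2K\log N)^C$,
\item[\textnormal{(b)}] all planar graphs with at most $N/(2K\log N)^C$ vertices, and
\item[\textnormal{(c)}] all graphs of size at most $N^{1-1/d}/(2K\log N)^C$.
\end{itemize}
\end{corollary}

These statements are best possible apart from the value of $C$, which we do not try to optimize. Theorem~\ref{thm-main} fails for $\beta=1/2$, as planar grids have no $K_5$ minor. A logarithmic loss is necessary, as cubic expanders of logarithmic girth have only $O(N/\log N)$ disjoint cycles. The exponent in (c) is optimal, as the $d$-dimensional grid has treewidth $O(N^{1-1/d})$.

For graphs with an excluded minor, we get a statement that does not involve the number of vertices of the host.

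\begin{corollary}\label{cor-excl}
For every $\beta\in(1/2,1)$ there exists $C$ such that the following holds for all $K\ge1$. Let $H$ be an $(x^\beta,K)$-separable graph of size $h\ge2$. Every non-empty $H$-minor-free graph of maximum degree at most $K$ has a non-empty set $W$ of at most $h(2K\log h)^C$ vertices with $|\partial W|\le|W|^\beta/K$.
\end{corollary}

The main step is to show that congestion can be removed from any graph whose dimension exceeds two \emph{at polylogarithmic scales}. Let $Y\boxtimes K_L$ be obtained from $Y$ by replacing the vertices by cliques with $L$ vertices and the edges by complete bipartite graphs.

\begin{theorem}\label{thm-blow}
For every $\beta\in(1/2,1]$ there exists an integer $C$ with the following property. Let $L\ge C$ be an integer, and let $G$ be a graph of maximum degree at most $L$ with $N$ vertices, where $L^C\le N\le2^L$. Suppose that $|\partial S|\ge\min(|S|,L^C)^\beta/L$ whenever $|S|\le N/2$. Then there exist a connected graph $Y$ of maximum degree at most three and a partition $(V_y)_{y\in V(Y)}$ of $V(G)$ into non-empty sets of at most $L^C$ vertices such that $Y\boxtimes K_L$ is a minor of $G$, and
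$$|\partial_YS|\ge L^{-C}\Bigl|\partial_G\bigcup_{y\in S}V_y\Bigr|\qquad\text{for every }S\subseteq V(Y).$$
\end{theorem}

To prove it, we partition $G$ into expanders, each of which allows a few paths to cross. In the resulting network, we build a spanning path and a random matching whose edges consist of many parallel paths. These steps are carried out in Section~\ref{sec-aux}, and they are combined in Section~\ref{sec-proof}.

\section{Expanders and flows}\label{sec-aux}

In this section, $N\ge2$ and $L\ge\log N$ are integers, and $L$ exceeds a sufficiently large absolute constant. A graph with $r$ vertices is an \emph{$\eta$-expander} if $|\partial S|\ge\eta|S|$ whenever $|S|\le r/2$; we always take $0<\eta\le1$. The number of edges between disjoint sets $S$ and $S'$ is denoted by $e(S,S')$.

\subsection{Sampling and grouping}

We say that a random variable $Z$ is \emph{concentrated} if $\Pr[Z\le\mathbb EZ/2]\le e^{-\mathbb EZ/8}$, and $\Pr[Z\ge t]\le2^{-t}$ for all $t\ge6\,\mathbb EZ$. By Chernoff's bounds, Poisson variables and sums of independent $\{0,1\}$-variables are concentrated. The next lemma follows by the union bound, since for each integer $\alpha\ge1$, at most $N^{2\alpha}$ cuts have weight within a factor $\alpha$ of the minimum.

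\begin{lemma}[Karger~\cite{karger}]\label{lemma-karger}
Consider an edge-weighted multigraph with at most $N$ vertices in which every cut has weight at least $100\log N$. Assign to each cut a concentrated random variable whose mean is its weight. With probability at least $1-N^{-2}$, every variable is at least half of its mean.
\end{lemma}

\begin{theorem}[Chekuri, Vondr\'ak and Zenklusen~\cite{cvz}]\label{thm-cvz}
Let $p>0$. If $p|X|\le\rk(X)$ for all sets $X$ of elements of a matroid, then there is a random independent set $I$ containing each element with probability $p$, such that $|I\cap X|$ is concentrated for every $X$.
\end{theorem}

We also need two standard facts. The repeated removal of sparse subgraphs in the second one is as in Koutis~\cite{koutis}.

\begin{observation}\label{obs-group}
Let $g\ge1$ and $\Delta\ge2$. A connected multigraph with at least $g$ vertices and maximum degree at most $\Delta$ has a partition into connected sets with between $g$ and $2\Delta g$ vertices.
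\end{observation}
\begin{proof}
From a rooted spanning tree, repeatedly cut off a minimal set of at least $g$ vertices consisting of a vertex and all its remaining descendants. Add the final remainder to an adjacent set.
\end{proof}

\begin{observation}\label{obs-theta}
A multigraph with $n\le N$ vertices and more than $2wn$ edges has an edge whose ends are joined by $w$ edge-disjoint paths of length at most $3L$. (If the edge is a loop, the paths are trivial.)
\end{observation}
\begin{proof}
Remove $w$ times a maximal set of edges containing no cycle of length at most $3L+1$. Each set has at most $2n$ edges, as otherwise it contains a subgraph of minimum degree at least three, and hence a cycle of length at most $2\log n+2$. Any remaining edge is as required.
\end{proof}

\subsection{Partitions into expanders}

Partitions into expanders were studied by Oveis Gharan and Trevisan~\cite{ogt}. We need a version in which all parts are large and the loss in expansion is polylogarithmic. As in the first version of~\cite{dn}, we use confluent flows. The \emph{congestion} of a flow at a vertex is the supply there plus the incoming flow.

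\begin{theorem}[Chen et al.~\cite{confluent}]\label{thm-confl}
Suppose that in a directed graph with $N$ vertices, a unit supply at every vertex can be routed to a set of sinks with congestion at most $c$. Then the graph has a spanning forest of trees directed towards these sinks, each with at most $(1+\ln N)c$ vertices.
\end{theorem}

\begin{lemma}\label{lemma-part}
Let $\beta\in(1/2,1]$, $L^6\le R\le N$ and $\eta=R^{\beta-1}/L^6$. Let $G$ be an $N$-vertex graph of maximum degree at most $L$ such that $|\partial S|\ge|S|^\beta/L$ whenever $|S|<R$. Then $V(G)$ has a partition into sets of at least $R$ vertices, each inducing an $\eta$-expander.
\end{lemma}
\begin{proof}
Let $\eps=R^{\beta-1}/L^3$, so that $1/\eps\le R$. Choose a partition of $V(G)$ minimizing the number of edges between different parts plus $\eps\sum_P|P|\log|P|$, where $P$ runs over the parts. Splitting a part in two decreases the sum by at least the number of vertices of the smaller piece. Hence, every part induces an $\eps$-expander.

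Call a part \emph{large} if it has at least $R$ vertices, and let $U$ be the union of the other parts. Form a directed graph with an arc from $u$ to $v$ whenever $uv\in E(G)$ and either $u\in U$, or $u$ and $v$ lie in the same part. For $S\subseteq V(G)$, let $\out(S)$ be the number of arcs leaving $S$, and let $i(S)$ be the number of edges of $G[S]$ between different parts. Making $S$ a new part does not improve the partition, and thus $i(S)\le\out(S)+\eps L|S|$. Therefore,
$$\eps L^2|S\cap U|\le\sum_{P\subseteq U}|\partial(S\cap P)|\le\out(S)+2i(S)\le3\out(S)+2\eps L|S|,$$
which gives $|S\cap U|\le\out(S)/\eps+|S\setminus U|$. By the max-flow min-cut theorem, there is a flow in which each vertex of $U$ supplies one unit, each other vertex absorbs at most one unit, and each arc carries at most $1/\eps$.

Divide the large parts into connected groups with between $1/\eps$ and $2L/\eps$ vertices, and choose a sink in each group. Add a unit supply at each vertex outside $U$, and forward all supplied and absorbed flow within each group to its sink along a spanning tree. Stop each flow path at its first sink. The congestion is at most $6L/\eps$, so Theorem~\ref{thm-confl} gives a spanning forest whose trees have at most $12L^2/\eps$ vertices each.

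For a large part $P$, let $P^+$ be the union of the vertex sets of the trees with sinks in $P$. No arc leaves $P$, and so $P\subseteq P^+$. Split $P^+$ into sets $S$ and $S'$ with $|S\cap P|\le|P|/2$, and let $x=e(S,S')$. At most $x$ groups in $P$ are split, and at most $\eps|S\cap P|\le x$ are contained in $S$. Thus $S$ contains at most $2x$ sinks. At most $x$ trees are split, so $S$ meets at most $3x$ trees, and $|S|\le36L^2x/\eps\le x/\eta$. The sets $P^+$ form the required partition.
\end{proof}

\subsection{Rooted minors in expanders}

A \emph{model} of a graph $J$ in a graph $P$ consists of disjoint connected \emph{branch sets} $B_v\subseteq V(P)$, $v\in V(J)$, with an edge between $B_u$ and $B_v$ for each $uv\in E(J)$. It is \emph{rooted} if $V(J)\subseteq V(P)$ and $v\in B_v$ for all $v$.

Until Lemma~\ref{lemma-ports}, let $P$ be an $\eta$-expander with $r\le N$ vertices and maximum degree at most $L$. We first adapt the argument of Krivelevich and Nenadov~\cite{kn} to get a model that cannot be cut off from the bulk of $P$.

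\begin{lemma}\label{lemma-model}
Let $M$ be a graph of maximum degree at most $L^3$ with $n$ vertices, where $1\le n\le\eta^2r/L^8$. Then $P$ has a model of $M$ such that for every separation $(A,B)$ with $|A|\le r/2$, at most $|A\cap B|$ branch sets are contained in $A\setminus B$.
\end{lemma}
\begin{proof}
Let $s=\lceil L^6/\eta\rceil$, so that $Lns\le\eta r/32$. Consider a set $D$ of at most $2r/3$ vertices together with a model in $P-D$ of an induced subgraph of $M$, such that all branch sets have $s$ vertices and $e(D,U)\le\eta|D|/4$. Here $U$ is the set of vertices in neither $D$ nor the model. Choose these with $|D|$ maximum, and then with as many branch sets as possible. Since $\eta|D|/2\le|\partial D|\le\eta|D|/4+Lns$, we have $|D|\le r/8$ and $|U|\ge r/2\ge s$.

If $S$ consists of vertices of $U$ and of whole branch sets, and $0<|S|\le r/2$, then
\begin{equation}\label{eq-move}
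e(S,U\setminus S)>\eta|S|/4,
\end{equation}
as otherwise we could move $S$ to $D$. Hence, each branch set has a neighbor in $U$, and $P[U]$ is an $(\eta/4)$-expander, of diameter at most $20L^2/\eta$. Any $L^3$ vertices of $U$ therefore lie in a connected subset of $U$ with exactly $s$ vertices. A missing branch set could thus be added, so we have a model of all of $M$.

Suppose that $A\setminus B$ contains more than $|A\cap B|$ branch sets, and let $S$ be their union with $U\cap(A\setminus B)$. Then $e(S,U\setminus S)\le L|A\cap B|\le\eta|S|/4$, contradicting (\ref{eq-move}).
\end{proof}

Let $\theta=\lceil\eta r/(6L)\rceil$. If a separation $(A,B)$ of $P$ has order $j<\theta$ and $|A|\le|B|$, then $|A|\le2Lj/\eta<r/3$, and we call $A$ its \emph{small side}. These separations form a tangle of order $\theta$. By Robertson and Seymour~\cite[Section 12]{rs10}, there is a matroid on $V(P)$ in which the rank of $X$ is the least order of such a separation with $X\subseteq A$, or $\theta$ if there is none. We call its independent sets \emph{free}. Note that
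\begin{equation}\label{eq-rank}
|X|\le\frac{6L}{\eta}\rk(X)\qquad\text{for every }X\subseteq V(P).
\end{equation}

A graph is \emph{$m$-joined} if there is an edge between any two disjoint sets of $m$ vertices. The following form of the Friedman--Pippenger method~\cite{fp} is obtained from Proposition 3.2 of Montgomery~\cite{mont} by applying his Corollary 3.12 once for each edge of $J$.

\begin{lemma}[\cite{mont}]\label{lemma-fp}
Let $q\ge3$ be an integer, let $M$ be an $m$-joined graph, and let $S\subseteq V(M)$. Suppose that every set $X$ of at most $2m$ vertices has at least $q|X|$ neighbors outside $X\cup S$. Let $J$ be a graph of maximum degree at most $q/2$ with $V(J)\subseteq S$ and
$$|S|+(2\lceil\log(2m)\rceil+1)|E(J)|\le|V(M)|-10qm.$$
Then $M$ contains a subdivision of $J$ with the same branch vertices whose other vertices lie outside $S$.
\end{lemma}

The reductions in the next proof follow the treatment of clique minors in~\cite{rs13}.

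\begin{lemma}\label{lemma-link}
If $Z\subseteq V(P)$ is free and $|Z|\le\eta^2r/L^{14}$, then every graph with vertex set $Z$ and maximum degree at most $4L$ has a rooted model in $P$.
\end{lemma}
\begin{proof}
We can assume that $t=|Z|\ge1$. Let $q=8L$, $m=L^4t$ and $n=100qm\le\eta^2r/L^8$. Let $M$ be an $m$-joined graph with $n$ vertices and maximum degree at most $L^3$; the random graph with edge probability $L^3/(6n)$ has these properties with positive probability. For $U\subseteq V(M)$, let $\Gamma(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $\Gamma[U]=U\cup\Gamma(U)$.

A \emph{configuration} consists of a graph $P'$, a set $Z'$ of $t$ of its vertices, a set $U\subseteq V(M)$ with $|U|>n/2$, and disjoint non-empty sets $B_v\subseteq V(P')$ for $v\in\Gamma[U]$, such that the following conditions hold. Call a separation $(A,B)$ of $P'$ \emph{relevant} if $Z'\subseteq A$ and $B\setminus A$ contains more than $n/2$ of the sets $B_v$ with $v\in U$.
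\begin{itemize}
\item[(i)] For $v\in U$, the set $B_v$ is connected and disjoint from $Z'$. For $v\in\Gamma(U)$, every component of $P'[B_v]$ meets $Z'$.
\item[(ii)] If $uv\in E(M)$ and $u\in U$, then there is an edge between $B_u$ and $B_v$.
\item[(iii)] Every relevant separation has order at least $t$.
\end{itemize}
The model from Lemma~\ref{lemma-model} gives a configuration with $P'=P$ and $Z'=Z$, where $U$ indexes the branch sets disjoint from $Z$. Indeed, as $Z$ is free, a relevant separation $(A,B)$ of order less than $t$ would have small side $B$, which that lemma excludes.

We claim that in every configuration, all graphs on $Z'$ of maximum degree at most $4L$ have rooted models. Take a counterexample with $P'$ of minimum size. We first show that
\begin{equation}\label{eq-tight}
\text{every relevant separation $(A,B)$ of order $t$ has $A=Z'$.}
\end{equation}
By (iii) and Menger's theorem, $P'[A]$ contains $t$ disjoint paths from $Z'$ to $A\cap B$. The graph $P'[B]$, the set $A\cap B$, the set $\{v\in U:B_v\subseteq B\setminus A\}$ and the sets $B_v\cap B$ form a configuration: a connected set meeting $A$ has all components of its part in $B$ meeting $A\cap B$, and a relevant separation of $P'[B]$ extends to one of $P'$ by adding $A$ to its first side. Rooted models in this configuration extend along the paths to models rooted at $Z'$. By minimality, $B=V(P')$, which gives (\ref{eq-tight}).

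Let $y\in V(P')\setminus Z'$. By (\ref{eq-tight}), $y$ is not isolated. Contracting an edge $xy$ preserves (i) and (ii) if $x$ and $y$ lie in the same set $B_v$, or if $y$ lies in no such set. It also preserves (iii), as otherwise $P'$ has a relevant separation of order $t$ with $y\in A\cap B$, contrary to (\ref{eq-tight}). By minimality, $\{y\}=B_v$ for some $v\in U$. We can therefore identify $V(P')\setminus Z'$ with $U$.

Suppose that $P'-xy$ has a relevant separation $(A,B)$ of order less than $t$. Then, say, $x\in A\setminus B$ and $y\in B\setminus A$. Applying (\ref{eq-tight}) to $(A,B\cup\{x\})$, we see that $x\in Z'$ and that $y$ is its only neighbor in $U$. Every edge not of this form is thus needed for (ii). Consequently, $P'[U]=M[U]$, and each vertex of $Z'$ has at most $L^3$ neighbors in $U$.

By (i), $|\Gamma(U)|\le t$, and so $|V(M)\setminus U|<t+m$, as $M$ is $m$-joined. Let $A_0$ consist of $V(M)\setminus U$ and the neighbors of $Z'$ in $U$; then $|A_0|\le2m$. Choose $W\subseteq V(M)$ maximal subject to $|W|\le m$ and $|\Gamma[W]\setminus A_0|\le(q+1)|W|$. Let $A_1=A_0\cup\Gamma[W]$, so that $|A_1|\le(q+3)m$. Every non-empty $X\subseteq V(M)\setminus W$ with $|X|\le2m$ satisfies $|\Gamma[X]\setminus A_1|>(q+1)|X|$. Otherwise $m<|W\cup X|\le3m$ by maximality, and we get the contradiction $n-m<|\Gamma[W\cup X]|\le(3q+5)m$. Hence, Lemma~\ref{lemma-fp} applies to $M-W$, the set $A_1\setminus W$, and any graph of maximum degree at most $4L$ on $t$ vertices of this set.

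By (iii) and Menger's theorem, $P'$ has $t$ disjoint paths from $Z'$ to $V(M)\setminus A_1\subseteq U$. Stop each just before it first reaches this set. By the choice of $A_1$, the paths now end in $U\cap(A_1\setminus W)$. Lemma~\ref{lemma-fp} joins their ends in any required pattern through $V(M)\setminus A_1$, which is a contradiction.
\end{proof}

Next, we choose edges between the expanders so that their ends are free and all cuts remain large.

\begin{lemma}\label{lemma-ports}
Let an $N$-vertex graph $G$ of maximum degree at most $L$ be partitioned into induced $\eta$-expanders, and let $\mu=\eta/L^5$. Suppose that $\mu|\partial S|\ge L$ for every union $S$ of parts with $\emptyset\neq S\ne V(G)$. Then there is a matching $E^*$ of edges between different parts whose ends in each part form a free set, such that $|E^*\cap\partial S|\ge\mu|\partial S|$ for all unions $S$ of parts.
\end{lemma}
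\begin{proof}
Contract the parts, and let $E_0$ be a maximum cut of the resulting multigraph. The symmetric difference of two cuts is a cut, so $E_0$ contains at least half of every cut. Each of the two sides of $E_0$ defines a matroid on $E_0$, in which a set is independent if its ends on that side are distinct and form a free set in each part. By (\ref{eq-rank}), both matroids satisfy $p|X|\le\rk(X)$ for $p=\eta/(6L^2)$.

Let $E_1$ be given by Theorem~\ref{thm-cvz} for the first matroid. By Lemma~\ref{lemma-karger}, with probability at least $3/4$ it contains at least a $p/4$ fraction of every cut. The second matroid has at most $N^{2j}$ flats of rank $j\ge1$, and each contains $L^2j$ or more elements of $E_1$ with probability at most $2^{-L^2j}$. Hence, we can also assume that $L^{-2}|X|\le\rk(X)$ in the second matroid for all $X\subseteq E_1$. Apply Theorem~\ref{thm-cvz} and Lemma~\ref{lemma-karger} again, to its restriction to $E_1$. We get a common independent set containing at least a $p/(8L^2)\ge\mu$ fraction of every cut.
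\end{proof}

\subsection{Thick edges}

The next lemma finds the graph $Y$ in a network where paths must be edge-disjoint and only a few of them may share a vertex. The initial random splitting is as in Rao and Zhou~\cite{rz}, and the bundles are related to the cycle covers of Parter and Yogev~\cite{py}.

\begin{lemma}\label{lemma-thick}
Let $F$ be a multigraph of maximum degree at most $D$ with between $D^4$ and $N$ vertices, where $D\ge L^{20}$. Suppose that $|\partial S|\ge L^{20}\min(\sqrt{|S|},D)$ whenever $|S|\le|V(F)|/2$. Then there exist a partition of $V(F)$ into \emph{cells} of at most $2D^5$ vertices, a set $T$ with one \emph{root} from each cell, and a connected graph $Y$ on $T$ of maximum degree at most three, with the following properties.
\begin{itemize}
\item[\textnormal{(a)}] If $S\subseteq T$ and $\hat S$ is the union of the corresponding cells, then $|\partial_YS|\ge|\partial_F\hat S|/D^{28}$.
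\item[\textnormal{(b)}] The ends of each edge of $Y$ can be joined by $L^2$ paths in $F$, so that all these paths are edge-disjoint and each vertex lies on at most $L^{20}$ of them.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h=L^6$ and $k=L^{10}$. Distribute the edges at random among spanning subgraphs $F_0,\ldots,F_h$. By Lemma~\ref{lemma-karger}, we can assume that for all $i$ and all $S$ with $|S|\le|V(F)|/2$,
\begin{equation}\label{eq-copy}
|\partial_{F_i}S|\ge|\partial_FS|/(4h)\ge2k\min(\sqrt{|S|},D).
\end{equation}
Choose cells that are connected in $F_0$ and have between $D^4$ and $2D^5$ vertices.

\emph{The roots.} For $i\ge1$ and $X\subseteq V(F)$, a \emph{pocket} of $F_i-X$ is a set $Q$ of at most $D^2$ of its vertices with $|\partial_{F_i-X}Q|<k$. In any multigraph, $|\partial(Q\setminus Q')|+|\partial(Q'\setminus Q)|\le|\partial Q|+|\partial Q'|$. Thus one of two intersecting pockets can be shrunk without changing their union, and the union of all pockets is a union of disjoint ones. By (\ref{eq-copy}), each non-empty pocket has an edge to $X$. So this union has at most $D^3|X|$ vertices. Choose the root of each cell uniformly and independently. For $X\neq\emptyset$, the union contains more than $L^2|X|$ roots with probability at most $2^{-L^2|X|}$. Hence, we can fix $T$ so that for all $i\ge1$ and all $X$, at most $L^2|X|$ roots lie in pockets of $F_i-X$.

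Let $i\ge1$ and $T'\subseteq T$ with $|T'|\ge2$. We claim that $F_i$ has $k|T'|/L^2$ edge-disjoint paths, each joining two distinct vertices of $T'$, with at most $kL^2$ paths through any vertex. Suppose not. Take at most $L$ bipartitions of $T'$ that together separate all pairs, and apply the max-flow min-cut theorem to each. The union of the cuts consists of $X\subseteq V(F)$ and $E'\subseteq E(F_i)$ with $kL^2|X|+|E'|<k|T'|/L$, such that each component of $F_i-X-E'$ contains at most one vertex of $T'$.

At most $2|E'|/k$ components are incident with $k$ or more edges of $E'$, and at most one has more than $|V(F)|/2$ vertices. Each of the others either is a pocket, or by (\ref{eq-copy}) sends at least $2kD-k\ge D$ edges to $X$. The latter happens at most $|X|$ times. Counting also the roots in $X$, we get
$$|T'|\le1+2|E'|/k+L^2|X|+2|X|<1+2|T'|/L,$$
a contradiction. This proves the claim.

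\emph{A spanning path.} Start with $T'=T$ and proceed in rounds while $|T'|\ge2$. In round $i$, regard the paths in $F_i$ given by the claim as the edges of a loopless multigraph on $T'$. It has $L^8|T'|$ edges and maximum degree at most $L^{12}$. While at least half of these edges remain, use Observation~\ref{obs-theta} to find a pair of vertices joined by $4L^4$ edge-disjoint paths of length at most $3L$. Then delete the edges of these paths and all edges incident with the pair. Each step deletes at most $3L^{12}$ edges, so we obtain at least $|T'|/(6L^4)$ disjoint pairs. Remove one vertex of each pair from $T'$.

The process ends within $h$ rounds, and the pairs form a spanning tree on $T$. Let $\Pi$ be the path on $T$ following a depth-first order of this tree. The edges of $\Pi$ correspond to paths of the tree that use each of its edges at most twice. Thus each edge of $\Pi$ is represented by $2L^4$ paths in $F_1\cup\dots\cup F_h$, all edge-disjoint, with at most $hL^{12}=L^{18}$ paths through any vertex. (Here and below, concatenations are shortened to paths. This never increases the number of paths through a vertex.)

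\emph{Bundles.} Let $Q$ be the simple graph on $T$ in which two roots are adjacent if $F_0$ has an edge between their cells. We call its edges \emph{chords}, and regard them as distinct from the edges of $\Pi$. Represent each chord by a path of $F_0$ inside the two cells. Since $Q$ has maximum degree at most $2D^6$, the chords can be partitioned into at most $4D^6$ matchings.

Fix one such matching $M$. A \emph{bundle} for $e\in M$ is a family of $L^2$ paths in $\Pi+M$ joining the ends of $e$, which use no chord twice and at most $3L^3$ chords in total. Let $C(e)$ consist of these chords and $e$. We choose a bundle for each $e\in M$ so that every edge of $\Pi$ is used by at most $L^7$ bundles, and every chord lies in at most $L^7$ sets $C(e)$.

Suppose that $q\ge16L^2$ chords of $M$ have no bundle yet. Split $\Pi$ into at most $q/(8L^2)$ subpaths, each containing at most $32L^2$ of their ends, and view these $q$ chords as the edges of a multigraph on the subpaths. Apply Observation~\ref{obs-theta} with $w=L^2$ to get a bundle for some $e$, delete $C(e)$, and repeat while at least $q/2$ edges remain. This gives at least $q/(8L^3)$ bundles with disjoint sets $C(e)$. A bundle uses a subpath only if $C(e)$ has an end there, so each edge of $\Pi$ is used by at most $32L^2$ of them. After at most $8L^4$ such rounds, fewer than $16L^2$ chords have no bundle. For each of these, take $L^2$ copies of a subpath of $\Pi$. The required bounds follow.

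\emph{A random matching.} Two distinct chords $e$ and $f$, from any of the matchings, \emph{conflict} if some vertex is incident with both $C(e)$ and $C(f)$. Let $b=D^7$. Each chord conflicts with at most $8L^3\cdot2D^6\cdot L^7\le b$ others, and each edge of $\Pi$ is used by at most $4D^6L^7\le b$ bundles. Mark the chords independently with probability $1/(2b)$, and \emph{keep} the marked chords that conflict with no marked chord. Each chord is kept with probability at least $1/(4b)$. The kept chords form a matching. Let $Y$ be the simple graph formed by them and $\Pi$.

With probability at least $1-N2^{-L^2}$, each edge of $\Pi$ is used by at most $L^2$ bundles of marked chords. Its $2L^4$ paths then suffice for these bundles and for the edge itself. The chords used by the bundles of kept chords form a matching, and each is used once. Their paths in $F_0$ are therefore vertex-disjoint, and (b) holds.

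Any set $X$ of chords contains at least $|X|/(2b^2)$ chords at pairwise distance at least three in the conflict graph, and these are kept independently. Thus fewer than $|X|/(16b^3)$ chords of $X$ are kept with probability at most $\exp(-|X|/(64b^3))$. For $j\ge1$, there are at most $2N^j$ sets $S\subseteq T$ with $|\partial_\Pi S|=j$. Apply this estimate to $X=\partial_QS$ for those with $|\partial_QS|\ge64b^3L^2j$; for the others, use $|\partial_YS|\ge j$. With probability greater than $1/2$, all $S\subseteq T$ satisfy $|\partial_YS|\ge|\partial_QS|/(64b^3L^2)$. By (\ref{eq-copy}), we have $|\partial_F\hat S|\le4h\cdot2D^6|\partial_QS|$, and (a) follows.
\end{proof}

\subsection{Tough and separable graphs}

Let $\varphi$ be a $\beta$-profile, let $K\ge1$, and let $\lambda\ge c_0K\log N$, where $c_0$ is a sufficiently large absolute constant. We first reduce the degrees of the host. We use the following fact~\cite{bartal,ckr}: for $t>0$, every $N$-point pseudometric space has a random partition into sets of diameter at most $t$ that splits each closed ball of radius $\rho$ with probability $O(\rho\log N/t)$.

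\begin{lemma}\label{lemma-sparse}
Every $(\varphi,K)$-tough graph $G$ with $N$ vertices has a spanning subgraph of maximum degree at most $\lambda^5$ in which $|\partial S|\ge\varphi(|S|)/\lambda^5$ whenever $1\le|S|\le N/2$.
\end{lemma}
\begin{proof}
Note that $G$ is connected. Consider non-negative edge weights $x$ with $x(\partial S)\ge\varphi(|S|)$ for all such $S$, and minimize the maximum weighted degree. By linear programming duality, the minimum equals $\sum_Sy_S\varphi(|S|)$ for some non-negative $y$ and $z$ satisfying $\sum_vz_v=1$ and $\sum_{S:uv\in\partial S}y_S\le z_u+z_v$ for all edges $uv$. We show that it is $O(K\log^3N)$.

Fix $r$ with $1\le r\le N/2$, and consider only the sets with $r/2<|S|\le r$. Let $f(u)$ be the total $y$-weight of those containing $u$, and let the distance between $u$ and $v$ be the total weight of those containing exactly one of them. For $t>0$, take a random partition into sets of diameter at most $t/4$. Let $X$ be the set of vertices $v$ such that the ball of radius $2z_v$ around $v$ is split. For some outcome, $|X|=O(\log N/t)$. The set $X$ meets every edge between different parts, so the components of $G-X$ have diameter at most $t/4$.

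Suppose that a component $Q$ contains a vertex $u$ with $f(u)\ge t$. Each $v\in Q$ lies together with $u$ in sets of total weight at least $\frac34f(u)$. Summing over $v$ gives $|Q|\le4r/3\le2N/3$, and hence $\varphi(|Q|)\ge\frac34|Q|\varphi(r)/r$. By toughness,
$$|\{u:f(u)\ge t\}|\cdot\varphi(r)/r\le|X|+\tfrac43K|X|=O(K\log N/t).$$
Thus the $i$-th largest value of $f(u)\varphi(r)/r$ is $O(K\log N/i)$. Our sets therefore contribute at most $\frac{2\varphi(r)}r\sum_uf(u)=O(K\log^2N)$ to the dual objective. Summing over $r=N/2,N/4,\ldots$ gives the stated bound, which is at most $\lambda^3$.

Independently replace each edge $e$ by a Poisson number of parallel edges, with mean $\lambda x_e$. By Lemma~\ref{lemma-karger} and concentration, with positive probability $|\partial S|\ge\lambda\varphi(|S|)/2$ for all our sets $S$ and all degrees are at most $6\lambda^4$. The underlying simple graph is as required.
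\end{proof}

For a set $I$ of edges of a graph $H$, let $b(I)$ be the number of vertices incident with both $I$ and $E(H)\setminus I$. The next lemma uses the balancing idea of Bhatt and Leighton~\cite{bl}.

\begin{lemma}\label{lemma-order}
Let $H$ have $m\le N$ edges, where $m$ is a power of two. If every subgraph with $j\ge1$ edges has treewidth at most $15K\varphi(j)$, then $E(H)$ has a linear order in which $b(I)\le\lambda^3\varphi(|I|)$ for every non-empty interval $I$.
\end{lemma}
\begin{proof}
We recursively halve $E(H)$ into \emph{blocks}. The subgraph formed by a block $I$ has pathwidth $O(K\varphi(|I|)\log N)$; see~\cite{bod}. Hence, $I$ can be ordered so that each interval shares at most $2\lambda\varphi(|I|)$ vertices with the rest of $I$. Assign each vertex counted by $b(I)$ to one incident edge of $I$. Slide an interval of length $|I|/2$ from the first half of the order to the second. In each step, the number of vertices assigned to it changes by at most two, so at some point this number is within one of $b(I)/2$. Take this interval and its complement in $I$ as the next blocks.

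Each of them, say $I'$, satisfies $b(I')\le b(I)/2+3\lambda\varphi(|I|)$, that is,
$$b(I')/|I'|\le b(I)/|I|+6\lambda\varphi(|I|)/|I|.$$
Since $b(E(H))=0$ and $\varphi(x)/x$ is non-increasing, every block $I$ has $b(I)\le6\lambda\varphi(|I|)\log N$. Order $E(H)$ so that all blocks are intervals. Each interval is a union of at most $2\log N$ blocks, and $b$ is subadditive.
\end{proof}

\begin{theorem}[R\"acke~\cite{racke}]\label{thm-racke}
Every connected graph $Y$ with at most $N$ vertices has a laminar family $\mathcal L$ of vertex sets with the following property. If each $S\in\mathcal L$ separates at most $c|\partial_YS|$ pairs from a list of pairs of vertices, then unit flows between all the pairs can be routed simultaneously with total load $O(c\log^3N)$ on each edge.
\end{theorem}

\section{Proofs of the main results}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-blow}]
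Let $a=\lceil50/(2\beta-1)\rceil$, and let $C\ge100a$ exceed the absolute lower bound on $L$ used in Section~\ref{sec-aux}. Put $R=L^a$, $D=R^3$, $\eta=R^{\beta-1}/L^6$ and $\mu=\eta/L^5$. The assumption $\beta>1/2$ is used to obtain
\begin{equation}\label{eq-slack}
\mu R^\beta/L=\eta^2R=R^{2\beta-1}/L^{12}\ge L^{38}.
\end{equation}
Partition $G$ into $\eta$-expanders with at least $R$ vertices by Lemma~\ref{lemma-part}. By (\ref{eq-slack}), Lemma~\ref{lemma-ports} applies and gives a matching $E^*$. Divide each part into connected groups with between $R$ and $2LR$ vertices. Let $F$ be the multigraph on the groups with one edge for each edge of $E^*$, and with $R$ parallel edges for each edge of $G$ between different groups of the same part. It has maximum degree at most $2L^2R^2\le D$ and at least $D^4$ vertices.

Let $S\subseteq V(F)$, and let $A$ be the union of the groups in $S$. Let $x$ be the number of edges of $\partial_GA$ inside the parts, and let $A'$ be the union of the parts with more than half of their vertices in $A$. The sets $A$ and $A'$ differ in at most $x/\eta$ vertices, so $\partial_GA$ and $\partial_GA'$ differ in at most $Lx/\eta$ edges. Since $R\ge2L/\eta$, we get
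\begin{equation}\label{eq-F}
\mu|\partial_GA|\le|E^*\cap\partial_GA|+2Lx/\eta\le|\partial_FS|.
\end{equation}
If $|S|\le|V(F)|/2$, then both $A$ and its complement have at least $R|S|$ vertices. Hence, (\ref{eq-slack}) and (\ref{eq-F}) give $|\partial_FS|\ge L^{38}\min(|S|,R^{99})^\beta$, and Lemma~\ref{lemma-thick} applies. Let $Y$ be the resulting graph, and let $V_y$ be the union of the groups in the cell of $y$. Then $|V_y|\le4LRD^5\le L^C$. The bound on $|\partial_YS|$ follows from (a) and (\ref{eq-F}), as $\mu/D^{28}\ge L^{-C}$.

It remains to find the minor. For each $yy'\in E(Y)$, assign its $L^2$ paths from (b) bijectively to the corresponding edges of $Y\boxtimes K_L$. Consider a part $P$, with $r$ vertices and hence at most $r/R$ groups. The edges of $E^*$ used by the paths have at most $2L^{20}r/R$ ends in $P$, and these form a free set. By (\ref{eq-slack}), we have $3L^{20}r/R\le\eta^2r/L^{14}$, which is at most the rank of $V(P)$. We can thus extend this set to a free set $Z_P$ with $|Z_P|\le\eta^2r/L^{14}$ by adding $L$ new vertices for each root $y$ that is a group of $P$. Identify these with the vertices of the clique replacing $y$.

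Let $J_P$ be the graph on $Z_P$ consisting of these cliques and of one edge for each maximal subpath, of any of our paths, whose groups lie in $P$. This edge joins the two vertices where the subpath enters and leaves $P$. Each of them is either an end of an edge of $E^*$, or an end of the edge of $Y\boxtimes K_L$ assigned to the path. The graph $J_P$ has maximum degree at most $4L$, so it has a rooted model in $P$ by Lemma~\ref{lemma-link}. The graphs $J_P$ and the used edges of $E^*$ form a subdivision of $Y\boxtimes K_L$, which is therefore a minor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C_1\ge2$ be the constant of Theorem~\ref{thm-blow}, let $\lambda=c_0C_1K\log N$, and let $L=\lceil\lambda^{10}\rceil$. Choose $C$, depending only on $\beta$, so that $(2K\log N)^C\ge L^{5C_1}$. Let $G$ be the tough graph and let $H$ be the separable one. We can assume that $H$ has size $h\ge1$, so that $N\ge hL^{5C_1}$.

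Apply Theorem~\ref{thm-blow} to the subgraph of $G$ given by Lemma~\ref{lemma-sparse}; this is possible since $\varphi(x)\ge x^\beta$. The resulting graph $Y$ has at least $hL^{4C_1}$ vertices. If the smaller side of a cut $\partial_YS$ has $s\ge1$ vertices, then
\begin{equation}\label{eq-Y}
|\partial_YS|\ge\max\bigl(1,\varphi(s)/L^{C_1+1}\bigr).
\end{equation}
It suffices to show that $H$ is a minor of $Y\boxtimes K_L$.

By the theorem of Dvo\v{r}\'ak and Norin~\cite{dn}, every subgraph of $H$ with $j\ge1$ edges has treewidth at most $15K\varphi(j)$. This remains true when we attach a pendant edge to each isolated vertex and add isolated edges until the number $m\le2h$ of edges is a power of two. Order $E(H)$ as in Lemma~\ref{lemma-order}. Order $V(Y)$ so that the members of the family $\mathcal L$ from Theorem~\ref{thm-racke} are intervals. Let $\sigma=L^{2C_1+2}$, and place the $i$-th edge of $H$ at the $(i\sigma)$-th vertex of $Y$. For each vertex $v$ of $H$, list the pairs of positions of edges that are consecutive among the edges incident with $v$.

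The edges placed in an interval of at most $s$ vertices of $Y$ form an interval $I$ with $|I|\le2\max(1,s/\sigma)$. Hence,
$$b(I)\le2\lambda^3\max\bigl(1,\varphi(s)/\sigma^\beta\bigr)\le2\lambda^3\max\bigl(1,\varphi(s)/L^{C_1+1}\bigr).$$
Now let $S\in\mathcal L$, and let $I$ be the set of edges placed in $S$. The smaller side of $\partial_YS$ consists of at most two intervals, so (\ref{eq-Y}) gives $b(I)\le4\lambda^3|\partial_YS|$. Moreover, $S$ separates at most $2b(I)$ listed pairs. By Theorem~\ref{thm-racke}, the pairs can be joined by unit flows with load $O(\lambda^6)$ on each edge. Choose one path for each pair independently at random according to its flow. By concentration, for some outcome each edge lies on $O(\lambda^6)$ paths.

For $v\in V(H)$, let $Y_v$ consist of the positions of its edges and the paths chosen for its pairs. These subgraphs are connected, and $Y_u$ meets $Y_v$ whenever $uv\in E(H)$. As $Y$ has maximum degree at most three, each vertex $y$ lies in $O(\lambda^6)$ of them, and thus in at most $L$. Giving them distinct vertices of the clique replacing $y$, we obtain a model of $H$ in $Y\boxtimes K_L$.
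\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-grid}]
Apply Theorem~\ref{thm-main} with $\beta=1-1/d$ and $\varphi(x)=x^\beta$. The graphs in (a) and (b) are $(\varphi,K')$-separable for a constant $K'$ depending only on $d$, by~\cite{mttv} and~\cite{lt}, respectively. For (c), let $H$ have size $h$, and replace each edge by a path of length $\ell=\lceil h^{1/\beta-1}\rceil$. The resulting graph has size at most $4h^{1/\beta}$. A subgraph with $j$ edges contains at most $\min(h,j/\ell)\le h^{1-\beta}(j/\ell)^\beta\le j^\beta$ of these paths entirely, and deleting a vertex from each leaves a forest. Hence, the subdivision is $(\varphi,2)$-separable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-excl}]
Let $G$ be the $H$-minor-free graph, and let $W$ be a smallest non-empty set with $|\partial W|\le|W|^\beta/K$; note that $V(G)$ satisfies this inequality. We can assume that $|W|\ge2$. For $S\subseteq W$ with $1\le|S|\le|W|/2$, minimality and concavity give
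\begin{align*}
2e(S,W\setminus S)&=|\partial S|+|\partial(W\setminus S)|-|\partial W|\\
&\ge\bigl(|S|^\beta+|W\setminus S|^\beta-|W|^\beta\bigr)/K\ge(2-2^\beta)|S|^\beta/K.
\end{align*}
Thus $G[W]$ is $(x^\beta,K')$-tough for $K'=4K^2/(2-2^\beta)$. By Theorem~\ref{thm-main}, we have $|W|<h(2K'\log|W|)^{C'}$ for a constant $C'$ depending only on $\beta$. This implies $\log|W|=O(\log(hK))$, and substituting back gives the required bound.
\end{proof}

\end{document}
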